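\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumI}{Assumption I}
\newtheorem*{assumII}{Assumption II}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Scattering diagrams as limits of holonomy]{Scattering diagrams from Maurer--Cartan equations:\\ a short proof by holonomy}
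\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Leung and Ma proved that a Maurer--Cartan solution of the semi-flat Kodaira--Spencer dgLa which concentrates along walls with a common boundary has a consistent scattering diagram as its semi-classical limit, and that Kuranishi's method produces such a solution from two transversal walls. We give a short, self-contained proof of both theorems. We read the solution as a connection on the base, whose curvature has $L^1$-norm $O(\hbar^{1/2})$ on a transversal disc. The path ordered product is the limit of its holonomy. In the two-wall case the same estimate forces the new wall-crossing factors to converge, so that no sum over trees has to be evaluated.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

In the Strominger--Yau--Zaslow picture \cite{SYZ}, a mirror manifold is obtained by correcting the semi-flat complex structure on a torus bundle $\check X_0$ over an affine manifold. Fukaya \cite{Fukaya} proposed to find the corrections by solving the Maurer--Cartan (MC) equation
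\[
\bar\partial\Phi+\half[\Phi,\Phi]=0
\]
in the Kodaira--Spencer differential graded Lie algebra (dgLa) of $\check X_0$, near the large complex structure limit $\hbar\to0$. Kontsevich--Soibelman \cite{KS} and Gross--Siebert \cite{GS} encoded the corrections combinatorially, in consistent scattering diagrams.

The two descriptions were linked by Chan, Leung and Ma \cite{CLM}; see \cite{Chan} for a survey. Their proof has three main parts. The first is a calculus of forms with asymptotic support, based on mixed $L^1$--$L^\infty$ norms. The second expands the solution over labeled ribbon trees and evaluates the leading terms as Gaussian integrals over spaces of tropical trees. The third constructs a gauge for each wall and compares their product with a global gauge.

The method was carried further in \cite{CM,Fantini,LMY,CLM2}. Of these papers, the closest to ours is that of Leung, Ma and Young \cite{LMY}, who work modulo lower order terms with forms valued in an abstract graded Lie algebra. We know of no earlier proof of the theorems of \cite{CLM} that dispenses with the three parts above.

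\subsection{Main results}

Let $U$ be a convex affine chart of the base, and let $Q\subset U$ be a rational affine subspace of codimension two. As in \cite{CLM}, equations are formal in a variable $t$ and are solved modulo $O(e^{-c/\hbar})$. We consider solutions $\Phi=\sum_a\Phi^{(a)}$, indexed by half-hyperplanes $P_a$ bounded by $Q$, under two assumptions which are made precise in Section \ref{sec:assumptions}.

\smallskip\noindent{\bf Assumption I}: $\Phi^{(a)}$ concentrates along $P_a$. It is the sum of a bump form $\Psi^{(a)}$, with values in the abelian Lie algebra of the wall, and an error which is smaller by a factor $\hbar^{1/2}$.

\smallskip\noindent{\bf Assumption II}: The integral of $-\Psi^{(a)}$ across $P_a$ has a limit $\log\Theta_a$ as $\hbar\to0$.

\smallskip
The walls $(P_a,\Theta_a)$ form a scattering diagram $\mathscr D(\Phi)$. The following are Theorems 1.4 and 1.5 of \cite{CLM}.

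\begin{theorem}[=Theorem \ref{thm:one}]\label{intro:one}
If a Maurer--Cartan solution $\Phi$ satisfies Assumptions I and II, then $\mathscr D(\Phi)$ is consistent.
\end{theorem}

\begin{theorem}[=Theorem \ref{thm:two}]\label{intro:two}
Let $(P_1,\Theta_1)$ and $(P_2,\Theta_2)$ be walls meeting transversally along $Q$. The element $\Phi$ built from them by Kuranishi's method is a Maurer--Cartan solution satisfying Assumptions I and II. Its diagram is consistent:
\[
\Theta_1^{-1}\Theta_2\Big(\prod_a\Theta_a\Big)\Theta_1\Theta_2^{-1}=\Id,
\]
where the ordered product runs over the new walls between $P_1$ and $P_2$.
\end{theorem}

Here is the argument. The Kodaira--Spencer bracket is an algebraic bracket plus $\hbar$ times a term involving derivatives. So the MC equation says that $d+\Phi$ is an almost flat connection on $U$ with nilpotent structure group. Computing its holonomy around $Q$, once from the curvature and once wall by wall, gives
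\begin{equation}\label{eq:intro}
\prod_a\exp\Big(-\int_{\text{across }P_a}\Psi^{(a)}\Big)=\Id+O(\hbar^{1/2}).
\end{equation}
Theorem \ref{intro:one} is the limit of this identity. Moreover, \eqref{eq:intro} needs only Assumption I. For two initial walls it can be solved for the unknown integrals, order by order in $t$, and this yields Assumption II. Assumption I follows from a short induction once asymptotic support is expressed by a pointwise bound.

The setting, the homotopy operator and the splitting of the bracket are taken from \cite{CLM}, but none of its lemmas is used. The bound on holonomy by curvature is classical (see e.g.\ \cite{CVS}). The order-by-order step is an approximate form of Kontsevich--Soibelman's uniqueness argument \cite{KS}, \cite[Theorem 1.4]{GPS}. Our pointwise bounds resemble those for the isotropic states of \cite{GUW}, and connections enter wall-crossing in a different way in \cite{BTL}. We do not recover the formula of \cite{CLM} for the contribution of an individual tree, which is not part of either theorem.

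\begin{remark}
Our Assumptions I and II are slightly weaker than those of \cite{CLM}, which strengthens Theorem \ref{intro:one}. In Theorem \ref{thm:two} we also verify the original assumptions, with one necessary qualification. In \cite{CLM} the error terms are exactly conormal to the walls, because brackets are computed with the constant forms on $U$ treated as parallel. Under that rule we obtain the same conclusion. For a non-constant Hessian metric the Kodaira--Spencer bracket has an additional small term, and exact conormality can fail (Remark \ref{rem:example}). Our Assumption I allows for this term.
\end{remark}

\subsection{A reader's guide}

Section \ref{sec:setting} fixes the setting, and Section \ref{sec:support} collects elementary estimates. Theorem \ref{intro:one} is proved in Section \ref{sec:consistency} and Theorem \ref{intro:two} in Section \ref{sec:two}. Lemma \ref{lem:compare} and Section \ref{sec:gauge} serve only to match our definitions with those of \cite{CLM}.

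\section{The Kodaira--Spencer dgLa and scattering diagrams}\label{sec:setting}

\subsection{The dgLa in the semi-flat case}

Let $M$ be a lattice with dual $N$, and let $U\subset M_\R$ be open and convex, with affine coordinates $x_j$. In the semi-flat setting \cite[\S2]{CLM}, $U$ has a second system of coordinates $x^j$, with $x_j=\partial\check\phi/\partial x^j$ for a function $\check\phi$ whose Hessian $(g_{jk})$ is positive definite. The torus bundle $\check X_0\to U$ has holomorphic coordinates $z^j$ with $\log|z^j|=2\pi x^j/\hbar$. Put $\partial_n=\sum n^j\partial/\partial\log z^j$. The vector fields $z^m\partial_n$, for $m\in M$ and $n\in N_\C$, span a Lie algebra $\fg$ with
\begin{equation}\label{eq:vertex}
[z^m\partial_n,z^{m'}\partial_{n'}]=z^{m+m'}\partial_{(m',n)n'-(m,n')n}.
\end{equation}

Identify a form on $U$ with the $(0,*)$-part of its pullback. Then $\bar\partial$ becomes $d$, and $dx^j$ is a constant multiple of $d\log\bar z^j$. On functions on $U$, $\partial_n$ acts as $\hbar X_n$, where $X_n=\frac1{4\pi}\sum n^j\partial/\partial x^j$. Hence the Kodaira--Spencer bracket on $\Omega^*(U)\otimes\fg$ is
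\begin{equation}\label{eq:bracket}
\begin{split}
[\alpha z^m\partial_n,\beta z^{m'}\partial_{n'}]
={}&\alpha\wedge\beta\,[z^m\partial_n,z^{m'}\partial_{n'}]\\
&+\hbar z^{m+m'}\big(\alpha\wedge D_n\beta\ \partial_{n'}-D_{n'}\alpha\wedge\beta\ \partial_n\big),
\end{split}
\end{equation}
where $D_n$ is the Lie derivative along $X_n$.

We write $[\cdot,\cdot]_0$ for the first term of \eqref{eq:bracket}. We shall use only that the $D_n$ are degree zero derivations of $\Omega^*(U)$, independent of $\hbar$, for which \eqref{eq:bracket} defines a dgLa. \emph{So all our results apply also to $[\cdot,\cdot]_0$}, which is the case $D_n=0$.

The computations in \cite{CLM} use the rule
\begin{equation}\label{eq:rule}
D_n(dx_k)=0\quad\text{for all }n,k.
\end{equation}
It holds when $(g_{jk})$ is constant. We assume it only where we say so.

Put $\ep=\hbar^{1/2}$. Forms may depend on $\hbar$, and all estimates are for $\hbar\to0$, locally uniformly on $U$. We write $\nabla^j$ for derivatives of order $j$ in the coordinates $x_k$. Let $\cW^\infty$ be the algebra of forms each of whose derivatives is locally bounded by a power of $\hbar^{-1}$. A form is \emph{negligible} if near each point there is $c>0$ such that it and all its derivatives are $O(e^{-c/\hbar})$. Negligible forms make up an ideal $\cW^{-\infty}$, and $\equiv$ denotes equality modulo this ideal.

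For a space of forms $\mathcal A$ and a subspace $\mathfrak a\subset\fg$, put $\mathcal A\langle\mathfrak a\rangle=t\,(\mathcal A\otimes\mathfrak a)[[t]]$. We abbreviate $\Phi\in\mathcal A\langle\fg\rangle$ to $\Phi\in\mathcal A$. Estimates and limits are taken coefficient by coefficient. An \emph{MC solution} is a $1$-form $\Phi\in\cW^\infty\langle\fg\rangle$ with
\[
d\Phi+\half[\Phi,\Phi]\equiv0.
\]
These represent the MC elements of the dgLa $\widehat{\mathbf g^*/\mathcal E^*}(U)$ of \cite{CLM}.

\subsection{Scattering diagrams}

Fix a rational affine subspace $Q$ of codimension two which meets $U$, and orient its normal plane. Subsets of $M_\R$ are tacitly intersected with $U$. Let $P_a$ be a rational hyperplane containing $Q$, or a closed half of one bounded by $Q$. Given a normal $n_a\in N$ to $P_a$ and a nonzero $m_a\in M$ parallel to $P_a$, put
\[
\fh_a=\bigoplus_{k\ge1}\C z^{km_a}\partial_{n_a}\ \subset\ \fg_a=\bigoplus_{k\ge1}\{z^{km_a}\partial_n: n\in N_\C\}.
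\]
By \eqref{eq:vertex}, $\fh_a$ is abelian. A \emph{wall} consists of $m_a$, the co-oriented set $P_a$, and an automorphism $\Theta_a=\exp\psi_a$ of $\C[M][[t]]$ with $\psi_a\in t\fh_a[[t]]$. Reversing the co-orientation inverts $\Theta_a$.

A \emph{scattering diagram} is a set of walls, only finitely many of which are nontrivial modulo each power of $t$. A generic loop in $U\setminus Q$ has a \emph{path ordered product} of the factors $\Theta_a^{\pm1}$ of the walls it crosses, with later factors on the left. The diagram is \emph{consistent} if all these products equal $\Id$.

We regard a hyperplane as two half-hyperplanes, and co-orient half-hyperplanes anticlockwise. Write $\prod^\circlearrowleft$ for an ordered product along one anticlockwise turn about $Q$. Crossing a wall and immediately crossing back contributes nothing. So, modulo any power of $t$, every path ordered product along a loop is conjugate to a power of $\prod^\circlearrowleft\Theta_a$. Consistency therefore means that $\prod^\circlearrowleft\Theta_a=\Id$.

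\section{Differential forms with asymptotic support}\label{sec:support}

Let $P$ be $Q$, or a hyperplane or half-hyperplane as above. Choose an affine map $u_P:U\to\R^{\operatorname{codim}P}$ whose zero set is the affine span of $P$. Let $\nu_P$ be the wedge product of the differentials of its components.

\begin{definition}
For $s\in\mathbb Z$, let $\cS^s_P$ be the space of forms $\alpha$, of any degree, which are negligible on $U\setminus P$ and satisfy
\begin{equation}\label{eq:S}
\nabla^j\alpha=O\big(\ep^{-s-j}(1+|u_P|/\ep)^{-l}\big)\qquad\text{for all }j,l\ge0.
\end{equation}
Put $\cW^s_P=\nu_P\wedge\cS^s_P+\cW^{-\infty}$ and $\cV^s_P=\cW^s_P+\cS^{s-1}_P$.
\end{definition}

Thus $\cW^s_P\subset\cV^s_P\subset\cS^s_P$. Forms in $\cW^s_P$ are conormal to $P$, and those in $\cV^s_P$ are conormal to leading order. For a hyperplane $P=\{u=0\}$, the Gaussian $(\pi\hbar)^{-1/2}e^{-u^2/\hbar}du$ lies in $\cW^1_P$.

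In the rest of this section $P$ and $P'$ have codimension one, and $u=u_P$. In \cite[\S4.2.3]{CLM}, the symbol $\cW^s_P$ denotes the $1$-forms $\alpha\equiv h\,du$ which are negligible off $P$ and satisfy, on a small box $V$ around each point of $P$,\footnote{The definition there has $y^l$ in place of $|y|^l$. This makes no difference, since $2|y|^l\le\ep y^{l-1}+\ep^{-1}y^{l+1}$ for odd $l$.}
\begin{equation}\label{eq:CLM}
\int|y|^l\sup_{V\cap\{u=y\}}|\nabla^jh|\,dy=O(\ep^{l+1-j-s})\qquad\text{for all }j,l\ge0.
\end{equation}

\begin{lemma}\label{lem:compare}
The two definitions of $\cW^s_P$ agree on $1$-forms.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:S} gives \eqref{eq:CLM}. Conversely, apply $\sup|f|\le C\int(|f|+|f'|)$ to $f=u^l\nabla^jh$ on the segments that cross $V$ in the $u$-direction. By \eqref{eq:CLM} we get $u^l\nabla^jh=O(\ep^{l-j-s})$ for all $j,l$, which is \eqref{eq:S} near $P$. Off $P$ the form is negligible.
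\end{proof}

\begin{lemma}\label{lem:product}
Let $\alpha\in\cV^s_P$ and $\beta\in\cV^r_{P'}$ be $1$-forms.
\begin{enumerate}
\item $\hbar D_n\alpha\in\cV^{s-1}_P$.
\item If $P$ and $P'$ are not parallel, then $\alpha\wedge\beta\in\cV^{s+r}_Q$.
\item If $P$ and $P'$ are parallel, then $\alpha\wedge\beta\in\cV^{s+r-1}_P$.
\end{enumerate}
The same holds with $\cW$ in place of $\cV$, provided in (1) that \eqref{eq:rule} holds. In that case the product in (3) is negligible.
\end{lemma}

\begin{proof}
Write $\alpha=h\,du+\eta$ with $h\in\cS^s_P$ and $\eta\in\cS^{s-1}_P$, and similarly for $\beta$. Then
\[
\hbar D_n\alpha=(\hbar D_nh)\,du+\hbar hD_n(du)+\hbar D_n\eta.
\]
Here $\hbar D_nh\in\cS^{s-1}_P$, and the last two terms lie in $\cS^{s-2}_P$. This gives (1).

In (2) we have $P\cap P'=Q$ and may take $u_Q=(u_P,u_{P'})$, so the Leibniz rule gives $\cS^s_P\wedge\cS^r_{P'}\subset\cS^{s+r}_Q$. In (3) it gives $\cS^s_P\wedge\cS^r_{P'}\subset\cS^{s+r}_P$, and $du_P\wedge du_{P'}=0$. Both claims follow on expanding the product. For $\cW$, the terms $\eta$ are negligible.
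\end{proof}

\begin{lemma}\label{lem:integrals}
\leavevmode
\begin{enumerate}
\item If $\alpha\in\cS^s_P$, then $\int_\gamma|\alpha|=O(\ep^{1-s})$, uniformly for segments $\gamma$ in a compact set which have a fixed direction not parallel to $P$.
\item If $\alpha\in\cS^0_P+\cS^1_Q$, then $\int_\Delta|\alpha|=O(\ep)$ for every compact parallelogram $\Delta\subset U$ whose plane is transversal to $Q$.
\item If $\alpha\in\cV^0_P$, then $\int_c\alpha\to0$ for every smooth chain $c$ in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), integrate \eqref{eq:S}: each normal direction contributes a factor $\ep$. For (3), write $\alpha=du\wedge\alpha'+O(\ep)$, where $\alpha'$ is bounded and tends to zero wherever $u\ne0$. On a smooth simplex $c$, the form $d(u\circ c)$ vanishes almost everywhere on $\{u\circ c=0\}$. So dominated convergence applies.
\end{proof}

\section{Consistent scattering diagrams from Maurer--Cartan solutions}\label{sec:consistency}

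\subsection{The diagram associated to a solution}\label{sec:assumptions}

Let $P_a$ be distinct half-hyperplanes bounded by $Q$, with $m_a$ parallel to $P_a$. This covers the incoming, outgoing and undirectional walls of \cite[\S5.3.3]{CLM}. A \emph{crossing} of $P_a$ is a piecewise smooth path in $U\setminus Q$, with endpoints off $P_a$, whose intersection number with $P_a$ is $+1$.

\begin{assumI}
We have $\Phi=\sum_a\Phi^{(a)}$ and $\Phi^{(a)}=\Psi^{(a)}+F^{(a)}$, where
\[
\Psi^{(a)}\in\cW^1_{P_a}\langle\fh_a\rangle,\qquad F^{(a)}\in\cV^0_{P_a}\langle\fg_a\rangle.
\]
Modulo each power of $t$, only finitely many of these terms are nonzero.
\end{assumI}

\begin{assumII}
For each $a$, the limit $\psi_a=-\lim_{\hbar\to0}\int_\gamma\Psi^{(a)}$ exists for some crossing $\gamma$ of $P_a$.
\end{assumII}

The assumptions of \cite{CLM} are the following stronger ones. Let $\tilde A_0$ be the region $\theta_0-\kappa<\theta<\theta_0+2\pi$ in the universal cover of $U\setminus Q$, where $\theta$ is the angle about $Q$ and $\kappa>0$ is small. The wall $P_a$ lies at an angle $\theta_a\in(\theta_0,\theta_0+2\pi)$. Let $\hat{\mathcal H}$ be integration along a smooth contraction of $\tilde A_0$ to a point $b^0$ of angle $\theta_0$.
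\begin{itemize}
\item[(I$'$)] Assumption I holds with $F^{(a)}\in\cW^0_{P_a}$.
\item[(II$'$)] On $\{\theta>\theta_a\}$ we have $\nabla^j(\hat{\mathcal H}\Psi^{(a)}+\psi_a)=O(\ep^{1-j})$ for all $j\ge0$, for some $\psi_a\in t\fh_a[[t]]$ independent of $\hbar$.
\end{itemize}
Condition (II$'$) implies Assumption II, since a path in $\tilde A_0$ from $b^0$ to $\{\theta>\theta_a\}$ is a crossing. The sign of $\psi_a$ is the one given by the gauges of \cite{CLM}; see Section \ref{sec:gauge}.

\begin{lemma}\label{lem:bracket}
Let $\Phi^{(a)}$ and $\Phi^{(b)}$ be as in Assumption I, where $P_a$ and $P_b$ may also be full hyperplanes. If $P_a$ and $P_b$ are not parallel, then
\[
[\Psi^{(a)},\Psi^{(b)}]_0\in\cW^2_Q,\qquad[\Phi^{(a)},\Phi^{(b)}]-[\Psi^{(a)},\Psi^{(b)}]_0\in\cV^1_Q.
\]
If they are parallel, then $[\Psi^{(a)},\Psi^{(b)}]_0\equiv0$ and $[\Phi^{(a)},\Phi^{(b)}]\in\cV^0_{P_a}$.
\end{lemma}

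\begin{proof}
The coefficients of $[\Psi^{(a)},\Psi^{(b)}]_0$ are sums of products from $\cW^1_{P_a}\wedge\cW^1_{P_b}$. By \eqref{eq:bracket} and Lemma \ref{lem:product}(1), every other term of $[\Phi^{(a)},\Phi^{(b)}]$ comes from $\cV^1_{P_a}\wedge\cV^0_{P_b}$ or $\cV^0_{P_a}\wedge\cV^1_{P_b}$. Apply Lemma \ref{lem:product}(2) and (3).
\end{proof}

\begin{lemma}\label{lem:crossing}
Let $\Phi$ be an MC solution satisfying Assumption I. Then each $\Phi^{(a)}$ is an MC solution on $U\setminus Q$, and $\int_\gamma\Psi^{(a)}-\int_{\gamma'}\Psi^{(a)}\to0$ for any two crossings $\gamma,\gamma'$ of $P_a$.
\end{lemma}

\begin{proof}
Work modulo a power of $t$. Near a point of $P_a\setminus Q$ we have $\Phi^{(a)}\equiv\Phi$, and off $P_a$ we have $\Phi^{(a)}\equiv0$. This gives the first claim.

Join the corresponding endpoints of $\gamma$ and $\gamma'$ in the connected set $U\setminus P_a$. The resulting loop has winding number zero about $Q$, so it bounds a smooth $2$-chain $\Sigma$ in $U\setminus Q$. By Stokes' theorem,
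\begin{equation}\label{eq:stokes}
\int_\gamma\Phi^{(a)}-\int_{\gamma'}\Phi^{(a)}=-\half\int_\Sigma[\Phi^{(a)},\Phi^{(a)}]+O(e^{-c/\hbar}).
\end{equation}
Both $[\Phi^{(a)},\Phi^{(a)}]$ and $F^{(a)}$ lie in $\cV^0_{P_a}$, so their integrals tend to zero by Lemma \ref{lem:integrals}(3).
\end{proof}

So $\psi_a$ in Assumption II does not depend on the crossing. We define $\mathscr D(\Phi)$ to consist of the walls $(m_a,P_a,\Theta_a)$ with $\Theta_a=\exp\psi_a$.

\subsection{Holonomy and consistency}

Let $\Phi$ be a $1$-form with values in a matrix algebra. Its \emph{transport} $T_\gamma(\Phi)$ along a path $\gamma$ is the final value of the solution of $T'=-\Phi(\gamma')T$, $T(0)=\Id$. The norms of $T^{\pm1}$ are at most $\exp\int_\gamma|\Phi|$. If $S$ is the solution for another form $\Psi$, then $(S^{-1}T)'=S^{-1}(\Psi-\Phi)(\gamma')T$. Hence
\begin{equation}\label{eq:lipschitz}
|T_\gamma(\Phi)-T_\gamma(\Psi)|\le C\int_\gamma|\Phi-\Psi|,
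\end{equation}
where $C$ depends only on bounds for $\int_\gamma|\Phi|$ and $\int_\gamma|\Psi|$.

\begin{lemma}\label{lem:holonomy}
Let $\Phi=A\,dx+B\,dy$ on $\Delta=[0,1]^2$, and suppose that $\int|\Phi|\le L$ on every horizontal and every vertical segment. Then
\[
|T_{\partial\Delta}(\Phi)-\Id|\le C(L)\int_\Delta|R|,\qquad R=\partial_xB-\partial_yA+AB-BA.
\]
\end{lemma}

\begin{proof}
Let $G(x,y)$ be the transport along $(0,0)\to(x,0)\to(x,y)$, and let $S(x)$ be the transport along $(0,0)\to(0,1)\to(x,1)$. These matrices and their inverses have norm at most $e^{2L}$. Put $Y=G^{-1}(\partial_xG+AG)$. Then $Y(x,0)=0$, and $\partial_yG=-BG$ gives $\partial_yY=-G^{-1}RG$. Thus $\int_0^1|Y(x,1)|\,dx\le e^{4L}\int_\Delta|R|$.

The matrix $Z(x)=S(x)^{-1}G(x,1)$ satisfies $Z(0)=\Id$, $Z(1)=T_{\partial\Delta}(\Phi)$ and $Z'(x)=Z(x)Y(x,1)$. Integrating in $x$ proves the claim.
\end{proof}

\begin{prop}\label{prop:key}
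Let $\Phi$ be an MC solution satisfying Assumption I. Modulo any fixed power of $t$, there are crossings $\gamma_a$ of the $P_a$ such that
\begin{equation}\label{eq:key}
\prod\nolimits^{\circlearrowleft}\exp\Big(-\int_{\gamma_a}\Psi^{(a)}\Big)=\Id+O(\ep).
\end{equation}
\end{prop}

\begin{proof}
Modulo $t^K$, only finitely many walls and finitely many monomials $t^jz^m\partial_n$ occur, all with $j\ge1$. As operators on $\C[M][t]/(t^K)$, these monomials and $\Id$ generate a finite-dimensional algebra. So we may regard $\Phi$ as a matrix-valued form, with $\Phi\wedge\Phi=\half[\Phi,\Phi]_0$.

Choose a small parallelogram $\Delta\subset U$ centred on $Q$ and transversal to it, with no side parallel to a wall and no corner on a wall. By Lemma \ref{lem:integrals}(1), the hypothesis of Lemma \ref{lem:holonomy} holds with $L$ independent of $\hbar$. By the MC equation and Lemma \ref{lem:bracket}, applied to both brackets, the curvature is
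\[
d\Phi+\half[\Phi,\Phi]_0\equiv\half\big([\Phi,\Phi]_0-[\Phi,\Phi]\big)\in\cV^1_Q+\sum_a\cV^0_{P_a}.
\]
Its $L^1$-norm on $\Delta$ is $O(\ep)$ by Lemma \ref{lem:integrals}(2). Hence $T_{\partial\Delta}(\Phi)=\Id+O(\ep)$.

Now cut the anticlockwise loop $\partial\Delta$ into consecutive arcs $\gamma_a$, where $\gamma_a$ crosses $P_a$ and meets no other wall. Lemma \ref{lem:integrals}(1) gives $\int_{\gamma_a}|\Phi-\Psi^{(a)}|=O(\ep)$. By \eqref{eq:lipschitz}, and because $\fh_a$ is abelian,
\[
T_{\gamma_a}(\Phi)=T_{\gamma_a}(\Psi^{(a)})+O(\ep)=\exp\Big(-\int_{\gamma_a}\Psi^{(a)}\Big)+O(\ep).
\]
These factors are bounded, and their ordered product is $T_{\partial\Delta}(\Phi)$.
\end{proof}

\begin{theorem}[=Theorem \ref{intro:one}]\label{thm:one}
If an MC solution $\Phi$ satisfies Assumptions I and II, then $\mathscr D(\Phi)$ is consistent.
\end{theorem}

\begin{proof}
Let $\hbar\to0$ in \eqref{eq:key}. By Lemma \ref{lem:crossing} we get $\prod^\circlearrowleft\Theta_a=\Id$ modulo every power of $t$.
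\end{proof}

\subsection{Relation with the gauge}\label{sec:gauge}

In \cite{CLM}, $\log\Theta_a$ is read off from the gauge $\varphi_a$ on $\tilde A_0$ with $e^{\varphi_a}*0\equiv\Phi^{(a)}$ which vanishes at $b^0$. That is,
\begin{equation}\label{eq:gauge}
d\varphi_a\equiv-\frac{\ad\varphi_a}{e^{\ad\varphi_a}-1}\,\Phi^{(a)},\qquad\varphi_a(b^0)\equiv0.
\end{equation}
We check that this gives the same diagram.

\begin{prop}
Under Assumption I we have $\varphi_a(b)=-\int_{b^0}^b\Psi^{(a)}+O(\ep)$, where the path is any polygon in $\tilde A_0$ with no side parallel to $P_a$. So, in the setting of Theorem \ref{thm:one}, $\varphi_a$ tends to $0$ for $\theta<\theta_a$ and to $\psi_a$ for $\theta>\theta_a$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:integrals}(1), it suffices to show that $d\varphi_a+\Psi^{(a)}\in\cS^0_{P_a}$ on $\tilde A_0$. Suppose this holds modulo $t^k$. Let $\varphi'$ be the component of $\varphi_a$ in a linear complement of $\fh_a$ in $\fg$. Modulo $t^k$ we have $d\varphi_a\in\cS^1_{P_a}$ and $d\varphi'\in\cS^0_{P_a}$, and therefore
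\[
\nabla^j\varphi_a=O(\ep^{-j}),\qquad\nabla^j\varphi'=O(\ep^{1-j})\qquad(j\ge0),
\]
by Lemma \ref{lem:integrals}(1) when $j=0$. Also $[\varphi_a,\Psi^{(a)}]_0=[\varphi',\Psi^{(a)}]_0$. So \eqref{eq:bracket} shows that, modulo $t^{k+1}$, the operator $\ad\varphi_a$ maps $\Phi^{(a)}$ into $\cS^0_{P_a}\langle\fg\rangle$ and preserves this space. Now \eqref{eq:gauge} gives the claim modulo $t^{k+1}$.
\end{proof}

\section{Scattering of two transversal walls}\label{sec:two}

\subsection{Solving the Maurer--Cartan equation}

Let $(m_i,P_i,\Theta_i)$, $i=1,2$, be walls on transversal hyperplanes $P_i=Q+\R m_i$. We follow the conventions of \cite[\S5.2]{CLM}. The normal plane of $Q$ is oriented by $(-m_1,-m_2)$, and $P_1$, $P_2$ are co-oriented by $-m_2$, $m_1$ respectively. We fix a Euclidean metric in which $m_1$, $m_2$ and $TQ$ are orthogonal. The chart $U$ is a ball which meets $Q$, with centre $x^0\in Q+\R_{>0}m_1+\R_{>0}m_2$.

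\begin{assum}\label{as:input}
For $i=1,2$ we are given an MC solution $\Pi^{(i)}\in\breve\Pi^{(i)}+\cV^0_{P_i}\langle\fg_i\rangle$. Its leading term $\breve\Pi^{(i)}\in\cW^1_{P_i}\langle\fh_i\rangle$ satisfies $d\breve\Pi^{(i)}\equiv0$, and $-\int\breve\Pi^{(i)}=\log\Theta_i+O(\ep)$ along paths from the negative to the positive side of $P_i$.
\end{assum}

The inputs of \cite{CLM} are the special case in which $d\Pi^{(i)}\equiv0$, the error $\Pi^{(i)}-\breve\Pi^{(i)}$ lies in $\cW^0_{P_i}\langle\fh_i\rangle$, and the coefficients of $\breve\Pi^{(i)}$ are Gaussians near $P_i$.

Let $\mathbb W$ be the set of pairs $a=(a_1,a_2)$ of coprime positive integers. For $a\in\mathbb W$ put $m_a=a_1m_1+a_2m_2$ and $P_a=Q-\R_{\ge0}m_a$. Let $U_a^\perp$ be the hyperplane through $x^0$ orthogonal to $m_a$. Choose affine coordinates $(w,u,q)$ with $\partial_w=-m_a$ and
\[
U_a^\perp=\{w=0\},\qquad Q=\{w=w_0,\ u=0\},\qquad P_a=\{w\ge w_0,\ u=0\}.
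\]
The position of $x^0$ gives $w_0>0$. The homotopy operator of \cite{CLM} is $H_a=I_a+J_a$, where
\[
(I_a\alpha)(w,u,q)=\int_0^w(\iota_{\partial_w}\alpha)(\sigma,u,q)\,d\sigma.
\]
To form $J_a\alpha$, one restricts $\alpha$ to $U_a^\perp$, applies the radial Poincar\'e operator centred at $x^0$, and pulls back by the orthogonal projection. The operator $H_a$ preserves $\cW^{\pm\infty}$, and $dH_a+H_ad$ is the identity in positive degrees.

Consider the Lie subalgebra $\fg_1\oplus\fg_2\oplus\bigoplus_{a\in\mathbb W}\fg_a$ of $\fg$, and denote components by superscripts. On forms with values in it, let $H$ act as $H_a$ on the component $a\in\mathbb W$, and as zero on the components $1$ and $2$. The equations
\begin{equation}\label{eq:kuranishi}
\Phi=\Pi^{(1)}+\Pi^{(2)}-\half H[\Phi,\Phi],\qquad\Psi=\breve\Pi^{(1)}+\breve\Pi^{(2)}-\half H[\Psi,\Psi]_0
\end{equation}
determine $\Phi$ and $\Psi$ order by order in $t$. For $i=1,2$ we have $\Phi^{(i)}=\Pi^{(i)}$ and $[\Phi,\Phi]^{(i)}=[\Pi^{(i)},\Pi^{(i)}]\equiv-2d\Pi^{(i)}$.

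In \cite{CLM} a homotopy operator is applied to the components $1$ and $2$ as well. For the inputs there, those components of $[\Phi,\Phi]$ and $[\Psi,\Psi]_0$ are negligible. So $\Phi$ and $\Psi$ represent the solution of \cite{CLM} and its leading term; the sums over trees used there are the iterates of \eqref{eq:kuranishi}.

\begin{lemma}\label{lem:MC}
$\Phi$ is an MC solution, and $\Psi$ is an MC solution for $[\cdot,\cdot]_0$.
\end{lemma}

\begin{proof}
This is Kuranishi's argument \cite{Kuranishi}. Put $E=d\Phi+\half[\Phi,\Phi]$. Its components $E^{(1)}$ and $E^{(2)}$ are negligible. The homotopy formula on the other components and the Jacobi identity give
\[
E\equiv\half Hd[\Phi,\Phi]=H[d\Phi,\Phi]=H[E,\Phi].
\]
Since $t$ divides $\Phi$, induction on the order gives $E\equiv0$. The same proof applies to $\Psi$, because $d\breve\Pi^{(i)}\equiv0$ and $\fh_i$ is abelian.
\end{proof}

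\subsection{Asymptotic support of the solution}

\begin{lemma}\label{lem:H}
For $a\in\mathbb W$, the operator $H_a$ maps $\cS^{s+1}_Q+\cS^s_{P_a}$ into $\cS^s_{P_a}$. The same holds with $\cV$ or $\cW$ in place of $\cS$.
\end{lemma}

\begin{proof}
A form $\alpha$ in either summand is negligible off $P_a$. Since $U_a^\perp$ misses $P_a$, the form $J_a\alpha$ is negligible. If $x\notin P_a$, then the segment defining $(I_a\alpha)(x)$ misses $P_a$, so $I_a\alpha$ is negligible near $x$.

It remains to check \eqref{eq:S} for $I_a\alpha$. A derivative in $w$ removes the integral, and the required bound then follows from that for $\alpha$. Derivatives in $u$ and $q$ pass under the integral. For $\alpha\in\cS^s_{P_a}$ the bound on the integrand is already the required one. For $\alpha\in\cS^{s+1}_Q$ we gain the missing factor $\ep$ from
\[
\int_\R\Big(1+\frac{|\sigma-w_0|+|u|}{\ep}\Big)^{-l-2}d\sigma\le2\ep\Big(1+\frac{|u|}{\ep}\Big)^{-l}.
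\]
The last assertion follows because $du$ divides $\nu_Q$ and $I_a(du\wedge\alpha)=-du\wedge I_a\alpha$.
\end{proof}

\begin{prop}\label{prop:I}
For $a\in\mathbb W\cup\{1,2\}$ we have
\[
\Psi^{(a)}\in\cW^1_{P_a}\langle\fh_a\rangle,\qquad F^{(a)}:=\Phi^{(a)}-\Psi^{(a)}\in\cV^0_{P_a}\langle\fg_a\rangle.
\]
If \eqref{eq:rule} holds and $F^{(i)}\in\cW^0_{P_i}$ for $i=1,2$, then $F^{(a)}\in\cW^0_{P_a}$ for all $a$.
\end{prop}

\begin{proof}
By \eqref{eq:vertex}, the $z^m\partial_n$ for which $n$ annihilates both $m$ and $TQ$ span a Lie algebra. The form $\Psi$ takes values in it, and its intersection with $\fg_a$ is $\fh_a$.

The estimates hold for $a=1,2$ by assumption. Suppose that they hold modulo $t^k$ for all indices, and let $a\in\mathbb W$. Only $[\Phi^{(a)},\Phi^{(a)}]$ and brackets between non-parallel walls contribute to $[\Phi,\Phi]^{(a)}$. So Lemma \ref{lem:bracket} gives, modulo $t^{k+1}$,
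\[
[\Psi,\Psi]_0^{(a)}\in\cW^2_Q,\qquad\big([\Phi,\Phi]-[\Psi,\Psi]_0\big)^{(a)}\in\cV^1_Q+\cV^0_{P_a}.
\]
Applying $-\half H_a$ to these two forms yields $\Psi^{(a)}$ and $F^{(a)}$, and Lemma \ref{lem:H} completes the induction. Under the additional hypotheses, Lemmas \ref{lem:product} and \ref{lem:bracket}, and hence this induction, hold with $\cW$ in place of $\cV$.
\end{proof}

Assumption I is stated for half-hyperplanes, so we split the initial walls as in \cite{CLM}. Let $\chi(y)=\pi^{-1/2}\int_{-\infty}^ye^{-\sigma^2}d\sigma$, and let $w_i$ be an affine function which vanishes on $Q$ but not on all of $P_i$. Multiply $\Phi^{(i)}$ and $\Psi^{(i)}$ by the two functions $\chi(\pm w_i/\ep)$. These functions sum to $1$, have $j$-th derivatives $O(\ep^{-j})$, and are negligible on $\{\pm w_i<0\}$. So the products satisfy the same estimates on the two halves of $P_i$.

From now on the walls are indexed by $\mathbb W$ and these four halves. With this indexing $\Phi$ satisfies Assumption I, and so does $\Psi$, with zero error terms.

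\subsection{The wall-crossing factors}

\begin{theorem}[=Theorem \ref{intro:two}]\label{thm:two}
Under Assumption \ref{as:input}, the element $\Phi$ defined by \eqref{eq:kuranishi} is an MC solution satisfying Assumptions I and II, and also \textup{(II$'$)}. For the inputs of \cite{CLM} and under the rule \eqref{eq:rule}, it satisfies \textup{(I$'$)} as well. The diagram $\mathscr D(\Phi)$ consists of the two initial walls and walls on the $P_a$, $a\in\mathbb W$, and it is consistent:
\begin{equation}\label{eq:final}
\Theta_1^{-1}\Theta_2\Big(\prod\nolimits^\circlearrowleft_{a\in\mathbb W}\Theta_a\Big)\Theta_1\Theta_2^{-1}=\Id.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:MC} and Proposition \ref{prop:I}, only (II$'$) and the claims about $\mathscr D(\Phi)$ remain. They concern $\Psi$ alone. We work modulo a fixed power of $t$ and apply Section \ref{sec:consistency} to the MC solution $\Psi$ for $[\cdot,\cdot]_0$.

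Since $\fh_a$ is abelian, $[\Psi^{(a)},\Psi^{(a)}]_0=0$. So Lemma \ref{lem:crossing} gives $d\Psi^{(a)}\equiv0$ on $U\setminus Q$, and by \eqref{eq:stokes} the element
\[
\psi_a(\hbar)=-\int_\gamma\Psi^{(a)}=\sum_{k\ge1}\psi_{a,k}(\hbar)\,t^k,\qquad\psi_{a,k}(\hbar)\in\fh_a,
\]
is independent of the crossing $\gamma$ up to $O(e^{-c/\hbar})$. For the four halves of the initial walls we take $\gamma$ to be a short segment. In anticlockwise order from $x^0$, their values are $-\log\Theta_2$, $\log\Theta_1$, $\log\Theta_2$ and $-\log\Theta_1$, up to $O(\ep)$.

We claim that $\psi_{a,k}(\hbar)$ is a constant plus $O(\ep)$ for $a\in\mathbb W$ too. Suppose this holds in all orders below $k$. By Proposition \ref{prop:key},
\[
\log\prod\nolimits^\circlearrowleft\exp\psi_a(\hbar)=O(\ep).
\]
By the Baker--Campbell--Hausdorff formula, the coefficient of $t^k$ on the left is $\sum_a\psi_{a,k}(\hbar)$ plus a fixed Lie polynomial in the coefficients of lower order. Hence $\sum_{a\in\mathbb W}\psi_{a,k}(\hbar)$ is a constant plus $O(\ep)$. The subspaces $\fh_a$, $a\in\mathbb W$, are linearly independent, so the same is true of each summand. This proves the claim.

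Thus $\psi_a(\hbar)=\psi_a+O(\ep)$ with $\psi_a$ independent of $\hbar$. In particular Assumption II holds, and $\hat{\mathcal H}\Psi^{(a)}+\psi_a=O(\ep)$ at each point of $\{\theta>\theta_a\}$. On that region,
\[
d\hat{\mathcal H}\Psi^{(a)}=\Psi^{(a)}-\hat{\mathcal H}d\Psi^{(a)}\equiv0.
\]
So the bound is locally uniform and all derivatives are negligible, which gives (II$'$). Finally, letting $\hbar\to0$ in \eqref{eq:key} gives \eqref{eq:final}.
\end{proof}

\begin{remark}\label{rem:example}
Without \eqref{eq:rule}, condition (I$'$) can fail. In dimension three, take $\check\phi=\half\sum(x^j)^2+x^1x^2x^3$ near the origin, so that $g_{11}=g_{22}=1$ and $g_{12}=x^3$. Let $e_j$ and $e^j$ be the standard bases of $M$ and $N$. Put $Q=\R e_3$, $m_i=-e_i$ and $f(y)=(\pi\hbar)^{-1/2}e^{-y^2/\hbar}$. Then
\[
\Pi^{(1)}=tf(x_2)\,dx_2\,z^{m_1}\partial_{e^2},\qquad\Pi^{(2)}=tf(x_1)\,dx_1\,z^{m_2}\partial_{e^1}
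\]
are closed MC solutions. Modulo multiples of $dx_1\wedge dx_2$, the coefficient of $t^2z^{m_1+m_2}\partial_{e^1}$ in their bracket is $\frac{\hbar}{4\pi}f(x_1)f(x_2)\,dx_2\wedge dx^3$. Apply $H$, and evaluate on $e_3$ at a point of $P_{(1,1)}$. Since $\partial x^3/\partial x_3>0$, the result has exact order $\hbar\int f^2\asymp\ep$. As $e_3$ is tangent to the wall, $\Phi^{(1,1)}$ is not conormal modulo negligible forms.

One may instead enforce \eqref{eq:rule} for every metric, by defining $D_n$ with the affine connection of $U$. Then \eqref{eq:bracket} need not define a dgLa. The dgLa axioms were used only in Lemma \ref{lem:MC}, and they still hold for $[\cdot,\cdot]_0$. So Theorem \ref{thm:one} remains valid under this reading, as do (I$'$), (II$'$) and \eqref{eq:final} for the inputs of \cite{CLM}.
\end{remark}

\end{document}
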